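\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dom}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Stochastic point vortices of arbitrary sign]{The Mean-Field Limit of Stochastic Point Vortices with Circulations of Arbitrary Sign}
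\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenzweig \cite{R} proved that identical point vortices driven by a common transport noise converge to a bounded solution of the stochastic 2D Euler equation. We remove the sign restriction on the torus, where Flandoli, Gubinelli, and Priola \cite{FGP} posed the model. If the noise contains four fixed shear flows, we prove quantitative convergence for circulations of arbitrary signs and every well-prepared, mildly separated, deterministic initial configuration. For an arbitrary noise, including none, an exponentially small randomization of the initial positions suffices. The limiting vorticity may be unbounded, provided that its velocity has an Osgood modulus of continuity. For identical vortices, the proof also applies in the plane and strengthens the estimate of \cite{R}.
\end{abstract}

\maketitle

\section{Introduction}

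\subsection{Point vortices}
Let $\Dom$ be $\R^2$ or $\T^2=\R^2/(2\pi\Z)^2$. Let $\g$ be $-\frac1{2\pi}\ln|x|$ in the first case and the mean-zero Green function of $-\Delta$ in the second. The stochastic point vortex model of \cite{FGP} is
\begin{equation}\label{eq:PV}
dx_i=v_i\,dt+\sum_{k\ge1}\sigma_k(x_i)\circ dW^k,\qquad v_i:=\sum_{j\ne i}a_j\nabla^\perp\g(x_i-x_j),\qquad 1\le i\le N.
\end{equation}
Here $a_i\in\R$ are the circulations, $\sigma_k$ are divergence-free vector fields, and $W^k$ are independent Brownian motions. The mean-field problem is to show that $\xi_N:=\sum_i a_i\delta_{x_i}$ approaches a solution of
\begin{equation}\label{eq:Eul}
d\xi+u\cdot\nabla\xi\,dt+\sum_{k\geq1}\sigma_k\cdot\nabla\xi\circ dW^k=0,\qquad u=\nabla^\perp\g*\xi,\qquad \xi(0)=\xi^0.
\end{equation}

Rosenzweig \cite{R} solved this problem for $a_i=1/N$ and bounded $\xi^0\ge0$ on $\R^2$. He used the modulated energy of Duerinckx \cite{D} and Serfaty \cite{S},
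\[
\Fr:=\iint_{x\neq y}\g(x-y)\,d(\xi_N-\xi)(x)\,d(\xi_N-\xi)(y),
\]
together with ideas from his deterministic work \cite{R0}. His estimate has the form
\begin{equation}\label{eq:old}
\E|\Fr(t)|\le\Big(|\Fr(0)|+Kt\frac{(\ln N)^2}{N}\Big)^{e^{-Kt}},
\end{equation}
where $K$ depends on $\|\xi^0\|_{L^\infty}$ and on the noise. The method has since been extended to Riesz interactions with transport noise \cite{NRS}, to sharp additive errors \cite{RS}, and to scaling-critical densities \cite{HCRS}. These works concern identical particles, as do the duality method of \cite{BDJ} and the multiscale method of \cite{NS}.

The model \eqref{eq:PV} was introduced for circulations of both signs, since only then can vortices collide. In that case $\Fr$ is not coercive: a single tight dipole makes it arbitrarily negative. Mean-field limits with both signs are known when each vortex has its own independent noise, so that the limit is viscous \cite{FHM,FW}. Without noise, Goodman, Hou, and Lowengrub \cite{GHL} treated smooth solutions and vortices started on a grid. Schochet \cite{Sch} obtained weak solutions as subsequential limits of periodic point vortices, without a rate, and the use of randomized initial positions goes back at least to his work. We know of no earlier mean-field limit for \eqref{eq:PV} with both signs and nontrivial noise. Nor do we know of a rate for point vortices of both signs and general bounded vorticity when the noise is absent.

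\subsection{Main results}
The fields $\sigma_k$ are smooth and divergence-free, and they may vanish. With $b:=\frac12\sum_k(\sigma_k\cdot\nabla)\sigma_k$, we assume\footnote{A Lipschitz bound for the It\^o correction is also used in \cite[Section 5]{R}, where it is estimated by $\sum_k\|\nabla\sigma_k\|_{L^\infty}^2$. That estimate fails for $\sigma=(1,f(x^1))$, so we keep $\|\nabla b\|_{L^\infty}$ in the hypothesis.}
\[
\Xi:=\sum_k\|\sigma_k\|_{W^{1,\infty}}^2+\|\nabla b\|_{L^\infty}<\infty .
\]
On $\T^2$, we say that the noise \emph{forces the modes up to $n$ with strength $q\in(0,1]$} if, for every $\bk\in\Z^2$ with $0<|\bk|\le n$, the list $(\sigma_k)$ contains multiples of $\nabla^\perp\cos(\bk\cdot x)$ and $\nabla^\perp\sin(\bk\cdot x)$ with coefficients of modulus at least $q$. For $n=1$, this asks only for four shear flows.

Throughout, $\xi$ is a weak solution of \eqref{eq:Eul} on $[0,T]$ (see Section \ref{ssec:Eul}) with deterministic datum, and $\sum_ia_i=\int\xi^0$. We assume that almost surely, for all $t\le T$,
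\begin{equation}\label{eq:H}
\|\xi(t)\|_{L^1}+\|\xi(t)\|_{L^4}\le M,\qquad |u(t,x)-u(t,y)|\le m(|x-y|)\quad\text{for }|x-y|\le1,
\end{equation}
where $m$ is continuous, nondecreasing, and positive on $(0,1]$. On $\R^2$, we also assume $\sup_{t\le T}\int\ln(2+|x|)|\xi(t,x)|dx<\infty$ almost surely. No sign is imposed on $\xi$. Define
\[
r_i:=\min\Big\{1,\min_{j\ne i}|x_i-x_j|\Big\},\qquad \Df:=\sum_ia_i^2\ln\frac1{r_i},\qquad \Mf:=|\Fr|+\Df+\|\xi_N-\xi\|_{H^{-2}}^2 .
\]
We call $\Df$ the \emph{defect}.

\begin{thm}[Main result]\label{thm:main}
There are absolute constants $\lambda,C_0>0$ with the following property. Let $N\ge2$, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $\Dom=\R^2$ or $\T^2$, and $a_i=1/N$. Set $L_N=\ln N$.
\item[(ii)] $\Dom=\T^2$, and the initial configuration is independent of the noise and has a density $f_N\in L^2((\T^2)^N)$. Set $L_N=\ln N+N^{-1}\ln^+\|f_N\|_{L^2}$.
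\item[(iii)] $\Dom=\T^2$, the initial configuration is deterministic with mutual distances at least $\delta\in(0,1]$, and the noise forces the modes up to $1$ with strength $q$. Set $L_N=\delta^{-1}\ln\frac2{q\delta}$.
\item[(iv)] As in \textup{(iii)}, but the noise forces the modes up to $\lceil C_0/\delta\rceil$ with strength $q$. Set $L_N=\ln\frac2{q\delta}$.
\end{enumerate}
In \textup{(ii)--(iv)} the circulations are arbitrary real numbers. Let $\ep(t)$ solve $\dot\ep=\lambda m(\ep)$ with $\ep(0)=\ep_0$, and assume that
\begin{equation}\label{eq:theta}
\ep_0^2\ge\vartheta_N:=\Big(\frac1N+N\max_ia_i^2\Big)L_N,\qquad \ep(T)\le1 .
\end{equation}
Then there is an event $\Omega_N$ of probability at least $1-2e^{-N}$, and of probability one in case \textup{(i)}, such that the following holds. On $\Omega_N':=\Omega_N\cap\{\Fr(0)\le\ep_0^2\}$, the vortices almost surely do not collide during $[0,T]$, and for every $p\ge1$,
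\begin{equation}\label{eq:main}
\E\Big[1_{\Omega_N'}\sup_{0\le t\le T}\Big(\frac{\Mf(t)}{\ep(t)^2}\Big)^p\Big]\le K(p,M,\Xi,T).
\end{equation}
\end{thm}

If $m$ satisfies the Osgood condition $\int_0^1dr/m(r)=\infty$, then $\ep(T)\to0$ as $\ep_0\to0$. Hence $\vartheta_N\to0$ and $\Fr(0)_+\to0$ in probability imply
\[
\sup_{t\le T}\|\xi_N(t)-\xi(t)\|_{H^{-2}}\to0\quad\text{in probability.}
\]
This covers solutions in Yudovich's class of unbounded vorticities \cite{Y}, whose existence we take as a hypothesis. For bounded vorticity the rate is explicit.

\begin{cor}\label{cor:bdd}
Suppose that $\|\xi(t)\|_{L^r}\le\|\xi^0\|_{L^r}<\infty$ for $r=1,\infty$, as for the solutions of \cite{BFM} and \cite[Section 2.4]{R}. In each of the cases \textup{(i)--(iv)}, if $\ep_0^2\geq\vartheta_N$ and $\ep_0$ is sufficiently small in terms of $\xi^0$ and $T$, then
\[
\Big(\E\Big[1_{\Omega_N'}\sup_{t\le T}\Mf(t)^p\Big]\Big)^{1/p}\le K(p,\xi^0,\Xi,T)\,(\ep_0^2)^{\exp(-C\|\xi^0\|_{L^\infty}T)},
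\]
where $C$ is an absolute constant.
\end{cor}

In case (i), with deterministic data, take $\ep_0^2=\Fr(0)_++2(\ln N)/N$. Compared with \eqref{eq:old}, the supremum in time is now inside the expectation, one logarithm is gained, and the noise has moved from the exponent to the prefactor.

\begin{remark}[Grid data]
Let $\xi^0\in L^\infty(\T^2)$ have any sign. Divide $\T^2$ into $N$ equal squares of side $\delta$. Let $a_i$ be the integral of $\xi^0$ over the $i$-th square, and let $x_i(0)$ be its center. Then $\Fr(0)\le C\|\xi^0\|_{L^\infty}^2/N$. To see this, spread each vortex over a circle of radius $\delta/4$, and apply the Poincar\'e and trace inequalities in each square. The bound persists if the points are moved by at most $\delta/8$.

With four shear modes, (iii) gives $\vartheta_N=O(N^{-1/2}\ln N)$. If all modes are forced with polynomially decaying strengths, (iv) gives $\vartheta_N=O(N^{-1}\ln N)$, as for identical vortices. With any noise, or none, (ii) gives convergence once each point is chosen uniformly in a disc of radius $e^{-o(N)}\le \delta/8$ about its grid position.
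\end{remark}

\begin{remark}[Size of the circulations]
The sum $\sum_i|a_i|$ need not stay bounded. Let the $x_i(0)$ be independent, with uniformly bounded densities $\rho_i$ such that $\sum_ia_i\rho_i=\xi^0$. A second moment computation gives $\E|\Fr(0)|=O(\sum_ia_i^2)$. Thus (ii) gives convergence whenever $\max_i|a_i|=o((N\ln N)^{-1/2})$. This range is optimal up to the logarithm, since for $a_i=\pm N^{-1/2}$ and uniform positions $\xi_N$ converges to white noise (see \cite{F}).
\end{remark}

\begin{remark}[What remains open]
We do not treat both signs in the plane. The stability estimate of Proposition \ref{prop:stab} holds there for all signs, but our bound on the defect uses the finite volume of $\T^2$. We also do not treat \emph{every} signed deterministic configuration in the absence of noise. In that case Proposition \ref{prop:Liou} bounds the volume of the exceptional data. Finally, we do not claim that the exponent in Corollary \ref{cor:bdd} is optimal.
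\end{remark}

\subsection{Road map of proofs}
We spread each vortex over a circle whose radius is proportional to $r_i$, as in \cite{S}. For all signs, the Coulomb energy of the resulting measure relative to $\xi$ equals $\Fr+\Df/2\pi$ up to a small error. So $\Fr$ is coercive as long as the defect is small.

The argument of \cite{R0,R} mollifies $u$ inside the commutator and controls the remainder by counting close pairs, which requires positivity. We instead modulate the energy around a mollification of $\xi$ itself, at the scale $\ep(t)$. The remainders are then linear in the error and can be estimated by duality. Regularization at a scale tied to the size of the error is a familiar device in Yudovich theory (compare \cite{Ch}), and the remainder contains the commutator of \cite{CET}.

To control the defect, we quantify the almost-everywhere non-collision argument of \cite{DP,FGP}. If $|a_i|\sim1/N$, a defect of order one confines the configuration to a set of volume $e^{-cN^2}$. The dynamics preserves volume, so it suffices that the law of the configuration have a density of size $e^{o(N^2)}$ at some early time. In case (ii) this is a hypothesis. In cases (iii) and (iv) the noise creates such a density. The qualitative version of this mechanism is that of \cite{FGP}. We need it with explicit dependence on $N$, and we obtain this by Nash's method \cite{N}, estimating differences along flows in the manner of H\"ormander \cite{H}.

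\subsection{Organization of article}
Section \ref{sec:pre} fixes notation and recalls standard facts. Section \ref{sec:ME} treats the modulated energy for signed circulations. Section \ref{sec:key} proves three key propositions, which are combined in Section \ref{sec:MR}. The Nash inequality is proved in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
The letter $C$ denotes absolute constants. The letter $K$ denotes constants that may depend on $p,M,\Xi,T$, and on the parameter $\Lambda$ below where it is present. We write
\[
X=(x_1,\dots,x_N),\qquad A:=1+\sum_i|a_i|,\qquad S:=\sum_ia_i^2,\qquad \Rc(X):=\sum_i\ln\frac1{r_i}.
\]
On $\T^2$, $|x|$ is the distance to the origin. The uniform probability measure on the circle of center $x$ and radius $\eta$ is $\delta_x^{(\eta)}$. For a kernel $\Gamma$, a vector field $v$, and $n\in\{1,2\}$, set
\[
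T_{n,v}\Gamma(x,y):=\nabla^n\Gamma(x-y):(v(x)-v(y))^{\otimes n}.
\]

\subsection{Potential theory}\label{ssec:pot}
On both domains, $|\nabla^j\g(x)|\le C|x|^{-j}$ for $1\le j\le3$, and $\g+\frac1{2\pi}\ln|x|$ is smooth near $0$. Let $\varphi$ be a radial probability measure supported in $\{|x|\le r\}$, where $r\le1$. By Newton's theorem, in the plane $\g-\g*\varphi$ vanishes for $|x|>r$. On the torus, $\g-\g*\varphi$ is the periodization of the planar function plus a constant of size $O(r^2)$, since the two have the same Laplacian.

Call a finite signed measure $\nu$ \emph{admissible} if $\nu(\Dom)=0$, $\iint|\g(x-y)|\,d|\nu|\,d|\nu|<\infty$, and $\int\ln(2+|x|)\,d|\nu|<\infty$. It is classical that $\nabla\g*\nu$ then belongs to the $L^2$ closure $\mathcal G$ of the gradients of test functions, and that
\begin{equation}\label{eq:energy}
\|\nu\|^2:=\iint\g(x-y)\,d\nu\,d\nu=\|\nabla\g*\nu\|_{L^2}^2,\qquad \int\psi\,d\nu=\int\nabla\psi\cdot\nabla\g*\nu
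\end{equation}
for bounded continuous $\psi$ with $\nabla\psi\in L^2$. Bi-Lipschitz maps preserve admissibility.

\subsection{Stochastic Euler equation}\label{ssec:Eul}
We work on a filtered probability space satisfying the usual conditions, and $X(0)$ is measurable at time zero. A weak solution of \eqref{eq:Eul} is an adapted, weakly continuous process such that, for all $\phi\in C_c^\infty(\Dom)$,
\[
d\ip{\xi,\phi}=\Big\langle\xi,(u+b)\cdot\nabla\phi+\tfrac12\sum_k\sigma_k^{\otimes2}:\nabla^2\phi\Big\rangle dt+\sum_k\ip{\xi,\sigma_k\cdot\nabla\phi}\,dW^k .
\]
The system \eqref{eq:PV} has a unique strong solution up to the collision time $\zeta:=\lim_l\zeta_l$, where $\zeta_l$ is the first time that two vortices are within distance $1/l$. Before $\zeta$, each $\delta_{x_i}$ satisfies the same equation as $\xi$, with $u$ replaced by $v_i$.

Let each of $\alpha,\beta$ be $\xi$ or one of the $\delta_{x_i}$, and let $w_\alpha,w_\beta$ be the corresponding velocities ($u$ or $v_i$). Let $\Gamma$ be $\g$ mollified at a positive scale that is a deterministic $C^1$ function of time. Then
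\begin{multline}\label{eq:Ito}
d\ip{\Gamma(x-y),\alpha\otimes\beta}=\Big\langle\partial_t\Gamma+\nabla\Gamma\cdot(w_\alpha(x)-w_\beta(y))+T_{1,b}\Gamma+\tfrac12\sum_kT_{2,\sigma_k}\Gamma,\ \alpha\otimes\beta\Big\rangle dt\\
+\sum_k\ip{T_{1,\sigma_k}\Gamma,\alpha\otimes\beta}\,dW^k .
\end{multline}
Indeed, the analogous formula for a product $\phi_1(x)\phi_2(y)$ is It\^o's product rule, and \eqref{eq:Ito} follows by approximation in $C^2$. On $\R^2$ one first cuts off at radius $R$. This changes the derivatives by terms of size $O(R^{-1}\ln R)$ and is removed using the logarithmic moment. For two distinct vortices, \eqref{eq:Ito} also holds with $\Gamma=\g$.

On $\T^2$ we use \emph{regularized systems}. In these, $\g$ is smoothed near the origin and only the fields $\sigma_k$ with $k\le k_0$ are kept. A regularized system is a Stratonovich equation with smooth divergence-free coefficients, so it generates a smooth volume-preserving flow on $(\T^2)^N$ \cite{K}. As $k_0\to\infty$, its It\^o coefficients converge uniformly to Lipschitz limits. Its solutions therefore converge in probability, uniformly on bounded time intervals.

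\section{The Modulated Energy}\label{sec:ME}

\subsection{Setup}
Fix distinct points $x_i$ and a function $\xi$ with $\|\xi\|_{L^1}+\|\xi\|_{L^4}\le M$, $\int\xi=\sum_ia_i$, and a finite logarithmic moment. Note that $\|\xi\|_{L^2}\le M$. Fix $\ep_0\in(0,1]$ and $\Lambda\ge1$ such that
\begin{equation}\label{eq:S}
S\ln(4A/\ep_0)\le\Lambda\ep_0^2 .
\end{equation}
Set
\[
\kappa:=\Big(\frac{\ep_0}{4A}\Big)^2,\qquad \eta_i:=\kappa r_i,\qquad \tilde\xi_N:=\sum_ia_i\delta_{x_i}^{(\eta_i)},\qquad \En(\xi):=\|\tilde\xi_N-\xi\|^2 .
\]
The measure $\tilde\xi_N-\xi$ is admissible, and
\begin{equation}\label{eq:small}
S+S\ln(1/\kappa)+\kappa A(A+M)\le K\ep_0^2 .
\end{equation}

\begin{lemma}\label{lem:smear}
Let $k(x,y)$ be symmetric and locally Lipschitz off the diagonal, with $|\nabla_xk|\le L/|x-y|$ and $|k(x,y)|\le L(1+|\g(x-y)|)$. Then
\[
\Big|\iint k\,d(\tilde\xi_N-\xi)^{\otimes2}-\iint_{x\ne y}k\,d(\xi_N-\xi)^{\otimes2}-\sum_ia_i^2\iint k\,d(\delta_{x_i}^{(\eta_i)})^{\otimes2}\Big|\le CL\kappa A(A+M).
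\]
\end{lemma}
\begin{proof}
For $i\ne j$ we have $\eta_i,\eta_j\le\kappa|x_i-x_j|$, and $\kappa\le1/16$. Hence smearing changes $k(x_i,x_j)$ by at most $CL\kappa$. The function $x\mapsto\int k(x,y)\xi(y)dy$ is Lipschitz with constant at most $L\sup_x\int|x-y|^{-1}|\xi(y)|dy\le CLM$. Smearing therefore changes its value at $x_i$ by at most $CLM\kappa$. Multiply by the circulations and sum.
\end{proof}

\subsection{Energy functional}
Write $B_n[v](\xi):=\iint_{x\ne y}T_{n,v}\g\,d(\xi_N-\xi)^{\otimes2}$. For identical vortices, estimates such as \eqref{eq:comm} below are due to \cite{S} when $n=1$ and to \cite{R} when $n=2$; see also \cite{NRS,RS}. We give a proof that covers both domains and all signs.

\begin{lemma}\label{lem:E}
Let $\psi$ be bounded and continuous, let $v$ be Lipschitz, and let $n\in\{1,2\}$. Then
\begin{align}
\Big|\En(\xi)-\Fr-\frac{\Df}{2\pi}\Big|&\le K\ep_0^2,\label{eq:EF}\\
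|\ip{\xi_N-\xi,\psi}|&\le C\big(\|\nabla\psi\|_{L^2}+\|\nabla\psi\|_{L^4}\big)\big(\En(\xi)^{1/2}+\ep_0\big),\label{eq:lin}\\
|B_n[v](\xi)|&\le\|\nabla v\|_{L^\infty}^n\big(C\En(\xi)+K\ep_0^2\big).\label{eq:comm}
\end{align}
In particular, $\|\xi_N-\xi\|_{H^{-2}}^2\le C(\En(\xi)+\ep_0^2)$.
\end{lemma}
\begin{proof}
A circle of radius $\eta$ has self-energy $\frac1{2\pi}\ln\frac1\eta+O(1)$. So \eqref{eq:EF} follows from Lemma \ref{lem:smear} with $k=\g(x-y)$ and from \eqref{eq:small}.

Morrey's inequality gives $|\ip{\xi_N-\tilde\xi_N,\psi}|\le CA\kappa^{1/2}\|\nabla\psi\|_{L^4}$. Together with \eqref{eq:energy}, this proves \eqref{eq:lin}. The $H^{-2}$ bound follows by Sobolev embedding.

For \eqref{eq:comm}, put $\nu=\tilde\xi_N-\xi$ and $f=\nabla\g*\nu$. For $|s|\|\nabla v\|_{L^\infty}\le1/4$, the map $\Phi_s=\mathrm{Id}+sv$ is bi-Lipschitz. Let
\[
\mathsf A_s:=\det(D\Phi_s)\,(D\Phi_s^TD\Phi_s)^{-1},
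\]
and let $P$ be the orthogonal projection onto $\mathcal G$. By \eqref{eq:energy} and a change of variables,
\[
\iint\g(\Phi_s(x)-\Phi_s(y))\,d\nu\,d\nu=\sup_\phi\Big\{2\int\phi\,d\nu-\int\mathsf A_s\nabla\phi\cdot\nabla\phi\Big\}=\ip{f,(P\mathsf A_sP)^{-1}f}_{L^2}.
\]
Here $\phi$ ranges over compactly supported Lipschitz functions, and the inverse is taken on $\mathcal G$. The map $s\mapsto\mathsf A_s$ is smooth into $L^\infty$, equals the identity at $s=0$, and has $n$-th derivative bounded there by $C\|\nabla v\|_{L^\infty}^n$. The $s$-derivatives of the integrand on the left are bounded. Differentiating $n$ times at $s=0$ gives
\[
\Big|\iint T_{n,v}\g\,d\nu\,d\nu\Big|\le C\|\nabla v\|_{L^\infty}^n\En(\xi).
\]
Finally, $|T_{n,v}\g|+|x-y||\nabla_xT_{n,v}\g|\le C\|\nabla v\|_{L^\infty}^n$. Lemma \ref{lem:smear} and \eqref{eq:small} now give \eqref{eq:comm}.
\end{proof}

\subsection{Coerciveness for identical vortices}
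The next bound is a version of \cite[Corollary 3.4]{S}.

\begin{lemma}\label{lem:pos}
If $a_i=1/N$, then $\Df\le2\pi\Fr+CN^{-1}\ln(1/\kappa)+C(1+M)\kappa$.
\end{lemma}
\begin{proof}
In the plane, superharmonicity gives
\[
\g-\g*\delta_0^{(\kappa)}*\delta_0^{(\kappa)}\ge\g-\g*\delta_0^{(\kappa)}=\frac1{2\pi}\ln^+\frac\kappa{|x|}.
\]
On the torus the same lower bound holds up to $O(\kappa^2)$. Since $\|\nabla\g*\xi\|_{L^\infty}\le CM$, expanding the energy yields
\[
0\le\Big\|\frac1N\sum_i\delta_{x_i}^{(\kappa)}-\xi\Big\|^2\le\Fr-\frac1{2\pi N^2}\sum_i\ln^+\frac\kappa{r_i}+\frac CN\ln\frac1\kappa+C(1+M)\kappa .
\]
Now use $\ln(1/r_i)\le\ln^+(\kappa/r_i)+\ln(1/\kappa)$.
\end{proof}

\section{Key Propositions}\label{sec:key}

The circulations are arbitrary in all three propositions.

\begin{prop}[Stability]\label{prop:stab}
There is an absolute constant $\lambda>0$ such that the following holds on $\R^2$ and on $\T^2$. Assume \eqref{eq:S}. Let $\dot\ep=\lambda m(\ep)$, $\ep(0)=\ep_0$, and $\ep(T)\le1$. Set
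\[
\tau:=\zeta\wedge\inf\big\{t\le T:\ t<\zeta,\ \Df(t)>2\pi\Fr(t)_++\Lambda\ep_0^2\big\},
\]
with $\inf\emptyset=\infty$. Then, for $p\ge1$,
\[
\E\Big[1_{\{\Fr(0)\le\ep_0^2\}}\sup_{t\le T,\ t<\tau}\big(\Mf(t)/\ep(t)^2\big)^p\Big]\le K .
\]
\end{prop}

\begin{prop}[Volume of exceptional data]\label{prop:Liou}
On $\T^2$, let $\PP_X$ be the law of \eqref{eq:PV} started at $X$. For $L>0$, let $\mathcal B_L$ be the event that $\zeta\le T$ or $\sup_{t\le T}\Rc(X(t))>L$. Then
\[
\int_{(\T^2)^N}\PP_X(\mathcal B_L)\,dX\le A(KN)^Ne^{-L/4}.
\]
\end{prop}

\begin{prop}[Smoothing by the noise]\label{prop:smooth}
There is an absolute constant $C_0$ such that the following holds. Assume \textup{(iii)} or \textup{(iv)}, and put $n=\lceil C_0/\delta\rceil$. Let $\gamma=n$ in case \textup{(iii)} and $\gamma=1$ in case \textup{(iv)}. There are a time $t_0\in(0,1]$ and an event $\mathcal A$, measurable at time $t_0$, with the following properties:
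\begin{enumerate}
\item[(a)] $\PP(\mathcal A)\ge1-e^{-N}$, and on $\mathcal A$ all mutual distances are at least $\delta/2$ during $[0,t_0]$;
\item[(b)] the measure $\PP(\mathcal A\cap\{X(t_0)\in\cdot\})$ has a density $f$ with $\ln\|f\|_{L^2}\le K\gamma N\ln(nA/q)$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:stab}}
We work on $\{\Fr(0)\le\ep_0^2,\ \tau>0\}$ and at times $t<\tau$. Fix a smooth radial probability density $\varphi$ supported in $B(0,1/2)$, and let $\varphi_\ep=\ep^{-2}\varphi(\cdot/\ep)$. Put
\[
\rho:=\varphi_\ep*\xi,\qquad U:=\nabla^\perp\g*\rho=\varphi_\ep*u,\qquad \g_1:=\g*\varphi_\ep,\qquad \g_2:=\g*\varphi_\ep*\varphi_\ep,
\]
where $\ep=\ep(t)\ge\ep_0$. The modulated energy relative to $\rho$ is
\[
\G:=\sum_{i\ne j}a_ia_j\g(x_i-x_j)-2\ip{\g_1,\xi_N\otimes\xi}+\ip{\g_2,\xi\otimes\xi}.
\]
Section \ref{sec:ME} applies to both $\xi$ and $\rho$. We abbreviate $\En=\En(\xi)$ and set $Z:=\G/\ep^2$.

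\smallskip\noindent\emph{Step 1: comparison.}
Since $|1-\hat\varphi(\ep\bk)|\le\ep|\bk|$, we have $\|\xi-\rho\|\le\ep M$. Thus $|\En(\rho)^{1/2}-\En^{1/2}|\le\ep M$. Applying \eqref{eq:EF} to $\xi$ and to $\rho$ gives
\begin{equation}\label{eq:GF}
\En(\rho)\le2\En+K\ep^2,\qquad|\G-\Fr|\le\tfrac14\En+K\ep^2 .
\end{equation}
Before $\tau$, \eqref{eq:EF} gives $0\le\En\le\Fr+\Fr_++K\ep^2$. It follows that $\Fr\ge-K\ep^2$, and then that $\En\le2\Fr+K\ep^2$. Also $\Fr\le\En+K\ep^2$, because $\Df\ge0$. Combining these bounds with \eqref{eq:GF} and Lemma \ref{lem:E}, we get
\begin{equation}\label{eq:Z}
\En/\ep^2\le4Z+K,\qquad \Mf/\ep^2\le K(1+Z_+),\qquad Z(0)\le K .
\end{equation}

\smallskip\noindent\emph{Step 2: the noise terms.}
By \eqref{eq:Ito},
\begin{equation}\label{eq:dG}
d\G=\Big(\mathcal N+\G_1[b]+\tfrac12\sum_k\G_2[\sigma_k]\Big)dt+\sum_k\G_1[\sigma_k]\,dW^k .
\end{equation}
Here $\G_n[v]$ is obtained from $\G$ by applying $T_{n,v}$ to each of the three kernels, and $\mathcal N$ collects the contributions of $v_i$, $u$, and $\dot\ep$.

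Let $h_1=\g-\g_1$ and $h_2=\g-2\g_1+\g_2$. By Section \ref{ssec:pot},
\[
|\nabla^jh_1(z)|+|\nabla^jh_2(z)|\le C|z|^{-j}1_{|z|\le\ep},\qquad1\le j\le3 .
\]
With $\psi(x):=\int T_{n,v}h_1(x,y)\xi(y)dy$, we have the identity
\[
\G_n[v]=B_n[v](\xi)+2\ip{\xi_N-\xi,\psi}+\ip{T_{n,v}h_2,\xi\otimes\xi}.
\]
The last kernel is bounded by $C\|\nabla v\|_{L^\infty}^n1_{|x-y|\le\ep}$, so the last term is at most $C\|\nabla v\|^n_{L^\infty}\ep^2M^2$ in modulus. Moreover,
\[
|\nabla\psi(x)|\le C\|\nabla v\|_{L^\infty}^n\int_{|x-y|\le\ep}\frac{|\xi(y)|}{|x-y|}dy .
\]
By Young's inequality, the $L^2$ and $L^4$ norms of $\nabla\psi$ are at most $C\|\nabla v\|_{L^\infty}^n\ep M$. Lemma \ref{lem:E} therefore gives
\begin{equation}\label{eq:Gn}
|\G_n[v]|\le K\|\nabla v\|_{L^\infty}^n(\En+\ep^2).
\end{equation}

\smallskip\noindent\emph{Step 3: the Euler terms.}
The velocities $v_i$ conserve $\sum_{i\ne j}a_ia_j\g(x_i-x_j)$. Also $\partial_\ep\varphi_\ep=-\operatorname{div}(z\varphi_\ep/\ep)$. Hence
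\[
\mathcal N=-2\sum_ia_iv_i\cdot(\nabla\g*\rho)(x_i)+2\ip{\xi_N-\rho,\nabla\g*(U\rho+R)},
\]
where the last convolution includes a scalar product, and
\[
R:=\varphi_\ep*(u\xi)-U\rho+\dot\ep\,(z\varphi_\ep/\ep)*\xi .
\]
Since $y^\perp\cdot z=-y\cdot z^\perp$, symmetrization turns the first term of $\mathcal N$ into $\sum_{i\ne j}a_ia_jT_{1,U}\g(x_i,x_j)$. Since $U\cdot\nabla\g*\rho=0$, we have $\ip{T_{1,U}\g,\rho\otimes\rho}=0$ and
\[
\nabla\g*(U\rho)(x)=-\int T_{1,U}\g(x,y)\rho(y)dy .
\]
Consequently,
\[
\mathcal N=B_1[U](\rho)+2\ip{\xi_N-\rho,\nabla\g*R}.
\]

By \eqref{eq:H}, $\|\nabla U\|_{L^\infty}\le Cm(\ep)/\ep$. We also have
\[
\varphi_\ep*(u\xi)(x)-U(x)\rho(x)=\int\varphi_\ep(x-y)(u(y)-U(x))\xi(y)dy ,
\]
and $|u(y)-U(x)|\le m(\ep)$ on the support of the integrand. Thus $|R|\le(1+\lambda)m(\ep)\,\varphi_\ep*|\xi|$. The function $\nabla\g*R$ is bounded and continuous. By the Calder\'on--Zygmund inequality, its gradient has $L^2$ and $L^4$ norms at most $C(1+\lambda)m(\ep)M$. Apply Lemma \ref{lem:E} to $\rho$, use
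\[
C(1+\lambda)M\ep\,\En(\rho)^{1/2}\le\En(\rho)+C^2(1+\lambda)^2M^2\ep^2,
\]
and then use \eqref{eq:GF}. This gives
\begin{equation}\label{eq:N}
\mathcal N\le\frac{m(\ep)}\ep\big(C_1\En+K\ep^2\big),
\end{equation}
where $C_1$ is absolute and does not depend on $\lambda$. We now fix $\lambda:=2C_1+\frac12$.

\smallskip\noindent\emph{Step 4: conclusion.}
We have $dZ=\ep^{-2}d\G-2\lambda\ep^{-1}m(\ep)Z\,dt$. By \eqref{eq:Z}--\eqref{eq:N}, there is a constant $Z_*$, of the same type as $K$, such that $Z(0)\le Z_*$ and
\[
dZ=\beta\,dt+\sum_k\beta_k\,dW^k,\qquad\beta\le\frac{m(\ep)}\ep(Z_*-Z)+K(1+Z_+),\qquad\sum_k\beta_k^2\le K(1+Z_+)^2 .
\]
Let $Y:=(Z-Z_*)_+$ and $p\ge3$. The term containing $m$ is nonpositive wherever $Y>0$. It\^o's formula therefore gives
\[
dY^p\le K(1+Y^p)\,dt+d\mathcal M,\qquad d\ip{\mathcal M}\le K(1+Y^p)^2dt,
\]
for a continuous local martingale $\mathcal M$.

Stop at the minimum $\tau_l$ of $\tau$, $\zeta_l$, and the first time that $Z\ge l$. The Burkholder--Davis--Gundy and Young inequalities give
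\[
\E\sup_{s\le t\wedge\tau_l}|\mathcal M(s)|\le\tfrac12\E\sup_{s\le t\wedge\tau_l}(1+Y^p)+K\,\E\int_0^{t\wedge\tau_l}(1+Y^p)\,ds .
\]
Gronwall's lemma then bounds $\E\sup_{t\le T\wedge\tau_l}Y^p$ by $K$, uniformly in $l$. Let $l\to\infty$ and use \eqref{eq:Z}. Smaller values of $p$ follow from H\"older's inequality. \qed

\subsection{Proof of Proposition \ref{prop:Liou}}
Regularized systems preserve volume. Letting $k_0\to\infty$ and then removing the smoothing of $\g$, we obtain for Borel $\phi\ge0$
\begin{equation}\label{eq:inv}
\int\E_X\big[\phi(X(t))1_{t<\zeta}\big]dX\le\int\phi\,dX .
\end{equation}

Let $\omega:=\exp(\pi\g/2)$, which is comparable to $|x|^{-1/4}$. Define
\[
V(X):=\prod_i\Big(1+\sum_{j\ne i}\omega(x_i-x_j)\Big)\ge C^{-N}e^{\Rc(X)/4}.
\]
Expanding the product writes $V$ as a sum of $N^N$ terms
\[
V_\iota=\prod_{i\in I}\omega(x_i-x_{\iota(i)}),\qquad I\subset\{1,\dots,N\},\quad\iota(i)\ne i .
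\]

We claim that $\|V_\iota\|_{L^3}\le C^N$. Consider the graph with edges $i\to\iota(i)$. In $\int V_\iota^3$, successively integrate out the vertices that have no incoming edge. Each contributes a factor at most $C$, and what remains is a disjoint union of cycles. On each cycle, integrate out one vertex by the Cauchy--Schwarz inequality, using $\omega^6\in L^1$. This leaves paths, which are treated as before. The claim follows.

Let $\mathcal L$ be the generator of \eqref{eq:PV}. The mutual interaction of $x_i$ and $x_j$ is orthogonal to $\nabla\g(x_i-x_j)$. Hence
\[
|\nabla\g(x_i-x_j)\cdot(v_i-v_j)|\le\frac{CA}{|x_i-x_j|}\sum_{l\ne i,j}\Big(\frac1{|x_i-x_l|}+\frac1{|x_j-x_l|}\Big).
\]
Also, $|T_{1,b}\g|+\sum_k|T_{2,\sigma_k}\g|+\sum_k|T_{1,\sigma_k}\g|^2\le K$. Since $\ln V_\iota=\frac\pi2\sum_{i\in I}\g(x_i-x_{\iota(i)})$, it follows that
\[
|\mathcal LV_\iota|\le KAV_\iota H,\qquad H:=N^2+\sum_{i,j,l\text{ distinct}}\frac1{|x_i-x_j||x_i-x_l|}.
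\]
We have $\|H\|_{L^{3/2}}\le C^N$. By H\"older's inequality, $\int(V+|\mathcal LV|)\,dX\le A(KN)^N$.

Let $\tau'$ be the first time that $V(X(t))\ge V_*:=C^{-N}e^{L/4}$. Optional stopping gives
\[
V_*\,\PP_X(\tau'\le T\wedge\zeta_l)\le V(X)+\E_X\int_0^{T\wedge\zeta_l}|\mathcal LV|(X(t))\,dt .
\]
The function $V$ is unbounded along any trajectory that reaches a collision. So on $\mathcal B_L$ we have $\tau'\le T\wedge\zeta_l$ for all large $l$. Let $l\to\infty$, integrate in $X$, and use \eqref{eq:inv}. \qed

\subsection{Proof of Proposition \ref{prop:smooth}}\label{ssec:smooth}
By packing, $N\le n^2$ once $C_0\ge8$. Let $O$ and $O'$ be the open sets of configurations with $|x_i-x_i(0)|<\delta/4$ and $|x_i-x_i(0)|<\delta/8$, respectively, for all $i$. Configurations in $O$ are $\delta/2$-separated.

Let $t_0:=\delta^2/(K_0AN)$, and let $\mathcal A$ be the event that $X(t)\in O'$ for all $t\le t_0$. In $O$, the drift of each vortex is at most $KA/\delta$. Each of the $2N$ martingale coordinates has quadratic variation at most $\Xi t_0$ on $[0,t_0]$. For $K_0$ large in terms of $\Xi$, the exponential martingale inequality gives $\PP(\mathcal A^c)\le4Ne^{-4N}\le e^{-N}$. This proves (a).

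For (b), take a regularized system that leaves $\nabla\g$ unchanged for $|x|\ge\delta/2$ and retains all the forced modes. Write
\[
\Sigma_k(X):=(\sigma_k(x_1),\dots,\sigma_k(x_N)),\qquad \I(f):=q^{-2}\sum_{k\le k_0}\|\Sigma_k\cdot\nabla f\|_{L^2}^2,\qquad Q:=62\gamma N .
\]
We prove in Appendix \ref{sec:app} that, for all smooth $f$ on $(\T^2)^N$ and all $0<h\le n^{-7}$,
\begin{equation}\label{eq:Nash}
\|f\|_{L^2}^2\le2h^{-Q}\|f\|_{L^1}^2+C_2n^4h^2\I(f)+\|f\|_{L^2(O^c)}^2,
\end{equation}
where $C_2$ is absolute.

Choose a smooth $\chi\colon(\T^2)^N\to[0,1]$ that vanishes on $O'$ and equals $1$ outside $O$. Start the regularized system from a smooth probability density $w_0$, and kill it at rate $J\chi$, where $J>0$. The density $w$ of the surviving process is smooth, has mass at most one, and solves
\[
\partial_tw=-\mathbf v\cdot\nabla w+\tfrac12\sum_{k\le k_0}(\Sigma_k\cdot\nabla)^2w-J\chi w .
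\]
Here $\mathbf v$ is the regularized vortex velocity on $(\T^2)^N$. As $\operatorname{div}\mathbf v=0$, the function $y:=\|w\|_{L^2}^2$ satisfies
\[
y'=-q^2\I(w)-2J\int\chi w^2 .
\]

Define the nondecreasing function $h(t):=(y(t)/4)^{-1/Q}$, and choose $J$ so that $2J\ge q^2/(C_2n^4h(0)^2)$. As long as $h\le n^{-7}$, inequality \eqref{eq:Nash} gives $y/2\le C_2n^4h^2\I(w)+\int\chi w^2$. Therefore
\[
y'\le-\frac{q^2y}{2C_2n^4h^2},\qquad\text{that is,}\qquad(h^2)'\ge\frac{q^2}{C_2Qn^4}.
\]
Thus $h(t_0)^2\ge\min\{n^{-14},q^2t_0/(C_2Qn^4)\}$, and so $\ln y(t_0)\le K\gamma N\ln(nA/q)$. This bound does not depend on $w_0$ or $k_0$.

Paths that stay in $O'$ are not killed. For continuous $\phi\ge0$, the regularized system therefore satisfies
\[
\E\big[\phi(X(t_0))\,1_{\{X(t)\in O'\text{ for all }t\le t_0\}}\big]\le e^{K\gamma N\ln(nA/q)}\|\phi\|_{L^2}.
\]
The integrand is lower semicontinuous on path space. The inequality thus persists as $w_0\to\delta_{X(0)}$ and $k_0\to\infty$. The limiting system agrees with \eqref{eq:PV} until it leaves $O$, and (b) follows by duality. \qed

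\section{Proof of Main Results}\label{sec:MR}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In all four cases, $L_N\ge\ln2$ and $\ln N\le CL_N$. In (iii) and (iv), the latter follows from $N\le n^2$. By \eqref{eq:theta}, $\max_i|a_i|\le1$, $A\le2N$, and $\ep_0^2\ge(\ln2)/N$. Hence
\[
S\ln(4A/\ep_0)\le CN\max_ia_i^2\,\ln N\le C\ep_0^2 ,
\]
and \eqref{eq:S} holds whenever $\Lambda$ exceeds an absolute constant.

\emph{Case \textup{(i)}.} Lemma \ref{lem:pos} gives $\Df\le2\pi\Fr+C(1+M)\ep_0^2$ at all times before $\zeta$. So $\tau=\zeta$ for a suitable $\Lambda=\Lambda(M)$. By Proposition \ref{prop:stab}, on $\{\Fr(0)\le\ep_0^2\}$ the defect is almost surely bounded on $[0,T]\cap[0,\zeta)$. This forces $\zeta>T$ there, and \eqref{eq:main} follows.

\emph{Case \textup{(ii)}.} By the Cauchy--Schwarz inequality and Proposition \ref{prop:Liou},
\begin{equation}\label{eq:CS}
\PP(\mathcal B_L)=\int f_N(X)\,\PP_X(\mathcal B_L)\,dX\le\|f_N\|_{L^2}\big(A(KN)^Ne^{-L/4}\big)^{1/2}.
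\end{equation}
This is at most $e^{-N}$ for $L=K_1NL_N$, with $K_1=K_1(\Xi,T)\geq1$ large. On $\Omega_N:=\mathcal B_L^c$ there is no collision, and for $t\le T$,
\[
\Df(t)\le\max_ia_i^2\,\Rc(X(t))\le K_1\vartheta_N\le K_1\ep_0^2 .
\]
For $\Lambda\ge K_1$, we thus have $\tau>T$ on $\Omega_N$. Proposition \ref{prop:stab} gives \eqref{eq:main}.

\emph{Cases \textup{(iii)} and \textup{(iv)}.} Let $t_0$, $\mathcal A$, and $f$ be as in Proposition \ref{prop:smooth}. On $\mathcal A$, we have $\Rc\le N\ln(2/\delta)\le NL_N$ up to time $t_0$. Since $A\le2n^2$ and $n\le C/\delta$, we also have $\ln\|f\|_{L^2}\le KNL_N$. Apply the Markov property at $t_0$ and use \eqref{eq:CS} with $f$ in place of $f_N$. For $L=K_1NL_N$ and $K_1$ large, this gives $\PP(\mathcal A\cap\mathcal B_L)\le e^{-N}$. Hence $\PP(\mathcal B_L)\le2e^{-N}$, and we conclude as in case (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bdd}]
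We may assume $\xi^0\ne0$. The classical log-Lipschitz estimate for the Biot--Savart law gives \eqref{eq:H} with
\[
m(r)=C\|\xi^0\|_{L^\infty}\,r\ln(r_*/r),\qquad r_*:=\exp\big(1+\|\xi^0\|_{L^1}/\|\xi^0\|_{L^\infty}\big).
\]
Then $\ep(t)=r_*(\ep_0/r_*)^{\exp(-\lambda C\|\xi^0\|_{L^\infty}t)}\le r_*\,\ep_0^{\exp(-\lambda C\|\xi^0\|_{L^\infty}t)}$. Insert this in \eqref{eq:main}.
\end{proof}

\appendix
\section{A Nash inequality for the $N$-point motion}\label{sec:app}

We prove \eqref{eq:Nash}, keeping the notation of Section \ref{ssec:smooth}. We take $C_0$, and hence $n$, larger than finitely many absolute constants. The constants $C$ in this appendix do not depend on $C_0$. Fix $0<h\le n^{-7}$. For $X\in O$ and $\theta\in(\R^2)^N$, define
\[
\ell(\psi):=\sum_i\theta_i\cdot\nabla^\perp\psi(x_i),\qquad e_{\bk}(x):=e^{\mathrm i\bk\cdot x}.
\]

\subsection{Interpolation by low modes}
\begin{lemma}\label{lem:interp}
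We have $\max_{0<|\bk|\le n}|\ell(e_{\bk})|\ge n^{-2}|\theta|$.
\end{lemma}
\begin{proof}
Cut off a linear function near each $x_j$. This gives a function $\psi^0$ supported in the disjoint balls $B(x_j,\delta/4)$, with $\nabla^\perp\psi^0=\theta_j$ on $B(x_j,\delta/8)$ and $|\psi^0|+|\nabla\psi^0|\le C|\theta_j|$ on $B(x_j,\delta/4)$. For each $z$, each of these balls contains at most one of the points $x_i-z$. Hence $\sum_i|\nabla\psi^0(x_i-z)|^2\le C|\theta|^2$.

Fix a real Schwartz function $\Pi$ on $\R^2$ with integral one and with Fourier transform supported in the unit ball. Put $\psi:=n^2\Pi(n\,\cdot)*\psi^0$. By Minkowski's inequality,
\[
\Big(\sum_i|\nabla^\perp\psi(x_i)-\theta_i|^2\Big)^{1/2}\le C|\theta|\int_{|z|\ge C_0/8}|\Pi(z)|\,dz\le\frac{|\theta|}2 .
\]
So $\ell(\psi)\ge|\theta|^2/2$. The function $\psi$ has frequencies $|\bk|\le n$, and the moduli of its Fourier coefficients sum to at most $Cn\|\psi\|_{L^2}\le Cn|\theta|$. The lemma follows.
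\end{proof}

\subsection{Conjugated shear flows}
An area-preserving diffeomorphism $\Theta$ of $\T^2$ acts on $(\T^2)^N$ by acting on each point. Define its \emph{cost} to be the least $c$ such that
\[
\|f\circ\Theta-f\|_{L^2}\le c\,\I(f)^{1/2}\quad\text{for all smooth }f .
\]
The cost is subadditive under composition and invariant under inversion. If $\bk$ is a forced mode and $\alpha\in\R$, then the time-$s$ flow of $\nabla^\perp\sin(\bk\cdot x-\alpha)$ has cost at most $|s|$. This follows by integrating the derivative of $f$ along the flow.

\begin{lemma}\label{lem:fields}
There are real functions $\psi_1,\dots,\psi_d$, independent of $X$ and $\theta$, with $d\le Cn^2$ and with the following properties:
\begin{enumerate}
\item[(a)] $\|\nabla\psi_j\|_{L^\infty}\le Cn$ and $\|\nabla^2\psi_j\|_{L^\infty}\le Cn^2$;
\item[(b)] the time-$s$ flow of $\nabla^\perp\psi_j$ has cost at most $4h+|s|$;
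\item[(c)] $\max_j|\ell(\psi_j)|\ge h^{7\gamma}|\theta|$ for all $X\in O$ and all $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (iv), take the real and imaginary parts of the $e_{\bk}$ with $0<|\bk|\le n$, and apply Lemma \ref{lem:interp}.

In case (iii), write $x=(x^1,x^2)$ and consider the shears
\[
\Theta_\alpha(x):=(x^1,x^2+h\cos(x^1-\alpha)),\qquad\Theta'_\beta(x):=(x^1+h\cos(x^2-\beta),x^2).
\]
Each has cost at most $h$. Put $\psi_{\alpha,\beta}:=e_{(0,1)}\circ\Theta_\alpha\circ\Theta'_\beta$. Our family consists of the real and imaginary parts of $\psi_{\alpha,\beta}$, for $\alpha,\beta$ in the grid $\frac{2\pi}{10n}\Z/2\pi\Z$, together with the functions obtained from these by exchanging $x^1$ and $x^2$. Property (a) is clear. If $\det D\Theta=1$, the flow of $\nabla^\perp(\psi\circ\Theta)$ is the conjugate by $\Theta$ of the flow of $\nabla^\perp\psi$. This gives (b).

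For (c), apply twice the Jacobi--Anger expansion $e^{\mathrm iz\cos t}=\sum_j\mathrm i^jJ_j(z)e^{\mathrm ijt}$, where $J_j$ is the Bessel function. We obtain
\[
\ell(\psi_{\alpha,\beta})=\sum_{j,l\in\Z}c_{j,l}\,e^{-\mathrm ij\alpha-\mathrm il\beta},\qquad c_{j,l}=\mathrm i^{j+l}J_j(h)J_l(jh)\,\ell(e_{(j,l+1)}).
\]
The left side is entire in $(\alpha,\beta)$. If $|\operatorname{Im}\alpha|,|\operatorname{Im}\beta|\le\ln(1/h)$, then $|\nabla_x\psi_{\alpha,\beta}|\le C$. Shifting contours and using $\sqrt N\le n$, we get
\begin{equation}\label{eq:decay}
|c_{j,l}|\le Cn|\theta|\,h^{|j|+|l|}.
\end{equation}

Let $\bk=(j,l+1)$ attain the maximum in Lemma \ref{lem:interp}, so that $|j|\le n$ and $|l|\le2n$. After exchanging the coordinates if necessary, we may assume $j\ne0$. The power series of $J_l$ shows that $|J_l(z)|\ge(|z|/2)^{|l|}/(2\,|l|!)$ for real $z$ with $|z|\le1$. Since $h\le1/(4n)$, this gives $|J_j(h)|\ge h^{2n}/2$ and $|J_l(jh)|\ge h^{4n}/2$. Thus
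\[
|c_{j,l}|\ge\tfrac14n^{-2}h^{6n}|\theta| .
\]
The average of $e^{\mathrm ij\alpha+\mathrm il\beta}\ell(\psi_{\alpha,\beta})$ over the grid is the sum of the $c_{j',l'}$ with $(j',l')\equiv(j,l)$ modulo $10n$. Every such pair other than $(j,l)$ has an entry of modulus at least $8n$. By \eqref{eq:decay}, these other pairs contribute at most $Cnh^{8n}|\theta|$. Hence $|\ell(\psi_{\alpha,\beta})|\ge\frac18n^{-2}h^{6n}|\theta|$ at some grid point. This implies (c).
\end{proof}

\subsection{Proof of \eqref{eq:Nash}}
Let $Y_j:=\nabla^\perp\psi_j$ and $\varrho:=h^{8\gamma}$. For $s$ in the ball $B_\varrho\subset\R^d$, let $\Psi_s$ be the composition of the time-$s_j$ flows of the fields $Y_j$, in a fixed order. Let $\bar f(X)$ be the average of $f(\Psi_sX)$ over $s\in B_\varrho$. Each $\Psi_s$ has cost at most $d(4h+\varrho)\le Cn^2h$, so
\begin{equation}\label{eq:avg}
\|f-\bar f\|_{L^2}\le Cn^2h\,\I(f)^{1/2}.
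\end{equation}

Fix $X\in O$. At $s=0$, the differential of $s\mapsto\Psi_sX$ is the $2N\times d$ matrix $\mathbf Y=(Y_j(x_i))$, and $\mathbf Y^T\theta=(\ell(\psi_j))_j$. By Lemma \ref{lem:fields}(c), the space $E:=(\ker\mathbf Y)^\perp$ has dimension $2N$, and $|\mathbf Ys|\ge h^{7\gamma}|s|$ on $E$.

By Lemma \ref{lem:fields}(a), for $s\in B_\varrho$,
\[
|\partial_{s_j}\Psi_s(x)-Y_j(x)|\le Cn^3\sum_l|s_l|\le Cn^4\varrho .
\]
So the differential differs from $\mathbf Y$, in operator norm, by at most $Cn^6\varrho\le h^{7\gamma}/2$ throughout $B_\varrho$. Also, each point moves by less than $1$. On every slice of $B_\varrho$ parallel to $E$, the map $s\mapsto\Psi_sX$ is therefore injective and expands distances by a factor of at least $h^{7\gamma}/2$.

The ratio of the volumes of the unit balls in $\R^{d-2N}$ and $\R^d$ is at most $d^N$. Integrating over the slices, we find that the image of the uniform probability measure on $B_\varrho$ has a density bounded by
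\[
(2h^{-7\gamma})^{2N}(d\varrho^{-2})^N\le h^{-31\gamma N}=h^{-Q/2}.
\]
Hence $|\bar f|\le h^{-Q/2}\|f\|_{L^1}$ on $O$. Since $O$ has volume at most one, \eqref{eq:avg} gives
\[
\|f\|_{L^2(O)}\le h^{-Q/2}\|f\|_{L^1}+Cn^2h\,\I(f)^{1/2}.
\]
Squaring and adding $\|f\|^2_{L^2(O^c)}$ proves \eqref{eq:Nash}. \qed

\begin{thebibliography}{99}
\bibitem{BDJ} D. Bresch, M. Duerinckx, and P.-E. Jabin, \emph{A duality method for mean-field limits with singular interactions}, arXiv:2402.04695.
\bibitem{BFM} Z. Brze\'zniak, F. Flandoli, and M. Maurelli, \emph{Existence and uniqueness for stochastic 2D Euler flows with bounded vorticity}, Arch. Ration. Mech. Anal. 221 (2016), 107--142.
\bibitem{Ch} J.-Y. Chemin, \emph{A remark on the inviscid limit for two-dimensional incompressible fluids}, Comm. Partial Differential Equations 21 (1996), 1771--1779.
\bibitem{CET} P. Constantin, W. E, and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994), 207--209.
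\bibitem{D} M. Duerinckx, \emph{Mean-field limits for some Riesz interaction gradient flows}, SIAM J. Math. Anal. 48 (2016), 2269--2300.
\bibitem{DP} D. D\"urr and M. Pulvirenti, \emph{On the vortex flow in bounded domains}, Comm. Math. Phys. 85 (1982), 265--273.
\bibitem{FW} X. Feng and Z. Wang, \emph{Quantitative propagation of chaos for 2D viscous vortex model with general circulations on the whole space}, arXiv:2411.14266.
\bibitem{F} F. Flandoli, \emph{Weak vorticity formulation of 2D Euler equations with white noise initial condition}, Comm. Partial Differential Equations 43 (2018), 1102--1149.
\bibitem{FGP} F. Flandoli, M. Gubinelli, and E. Priola, \emph{Full well-posedness of point vortex dynamics corresponding to stochastic 2D Euler equations}, Stochastic Process. Appl. 121 (2011), 1445--1463.
\bibitem{FHM} N. Fournier, M. Hauray, and S. Mischler, \emph{Propagation of chaos for the 2D viscous vortex model}, J. Eur. Math. Soc. 16 (2014), 1423--1466.
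\bibitem{GHL} J. Goodman, T. Y. Hou, and J. Lowengrub, \emph{Convergence of the point vortex method for the 2-D Euler equations}, Comm. Pure Appl. Math. 43 (1990), 415--430.
\bibitem{HCRS} E. Hess-Childs, M. Rosenzweig, and S. Serfaty, \emph{Another look at regularity in transport-commutator estimates}, arXiv:2601.02326.
\bibitem{H} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.
\bibitem{K} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.
\bibitem{N} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.
\bibitem{NRS} Q.-H. Nguyen, M. Rosenzweig, and S. Serfaty, \emph{Mean-field limits of Riesz-type singular flows}, Ars Inven. Anal. (2022), Paper No. 4.
\bibitem{NS} Q.-H. Nguyen and S. Serfaty, \emph{Singular mean-field limits via a multiscale mollification metric}, arXiv:2607.10686.
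\bibitem{R} M. Rosenzweig, \emph{The mean-field limit of stochastic point vortex systems with multiplicative noise}, arXiv:2011.12180.
\bibitem{R0} M. Rosenzweig, \emph{Mean-field convergence of point vortices to the incompressible Euler equation with vorticity in $L^\infty$}, Arch. Ration. Mech. Anal. 243 (2022), 1361--1431.
\bibitem{RS} M. Rosenzweig and S. Serfaty, \emph{Sharp commutator estimates of all order for Coulomb and Riesz modulated energies}, arXiv:2407.15650.
\bibitem{Sch} S. Schochet, \emph{The point-vortex method for periodic weak solutions of the 2-D Euler equations}, Comm. Pure Appl. Math. 49 (1996), 911--965.
\bibitem{S} S. Serfaty, \emph{Mean field limit for Coulomb-type flows}, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. 169 (2020), 2887--2935.
\bibitem{Y} V. I. Yudovich, \emph{Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. 2 (1995), 27--38.
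\end{thebibliography}

\end{document}
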